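# Componentwise linear symbolic powers of cover ideals: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every graph $G$ and every $k\ge2$ we determine when the symbolic power $J(G)^{(k)}$ of the cover ideal is componentwise linear, and when it has linear quotients. The answer depends on $k$ only through its parity. Ordinary powers behave differently. For Cohen–Macaulay very well-covered graphs, $J(G)^2$ always has linear quotients, but all higher powers can fail to have linear resolutions. We also disprove the Herzog–Hibi–Ohsugi conjecture on chordal graphs.

## 1. Introduction

Let $G$ be a finite simple graph on a vertex set $V$, let $\mathbb K$ be a field, and let $S=\mathbb K[x_v:v\in V]$. The cover ideal and its symbolic powers are
$$J(G)=\bigcap_{uv\in E(G)}(x_u,x_v),\qquad J(G)^{(k)}=\bigcap_{uv\in E(G)}(x_u,x_v)^k .$$

### Previous results

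Seyed Fakhari [SF1] proved that if $G$ is Cohen–Macaulay and very well-covered, then every $J(G)^{(k)}$ has linear quotients and a linear resolution. He later showed that, apart from isolated vertices, no other graph has a symbolic power with $k\geq 2$ and a linear resolution [SF2].

For linear quotients and componentwise linearity, the known results concern special classes of graphs.

* Dung–Hien–Nguyen–Trung [DHNT], Selvaraja [Se] and Gu–Hà–Skelton [GHS] proved that all symbolic powers are componentwise linear after adding whiskers at all vertices, at a vertex cover, and at a cycle cover, respectively.
* Selvaraja and Skelton [SS] gave a necessary condition for vertex decomposable graphs, using bipartite subgraphs built from shedding orders. They proved it sufficient when $G\setminus N[A]$ has a simplicial vertex for every independent set $A$. This settles chordal and bipartite graphs. They asked for a criterion valid for all sequentially Cohen–Macaulay graphs [SS, Question 1.1].
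* Ghosh and Selvaraja [GS] settled linear quotients for rook graphs. For some of these, exactly the even symbolic powers have linear quotients.

### New results

For an independent set $C$, let $B_C$ be the bipartite graph with sides $C$ and $N(C)$ whose edges are all edges of $G$ meeting $C$. Consider the condition

> **(B)** $B_M$ is sequentially Cohen–Macaulay for every maximal independent set $M$ of $G$.

This condition is combinatorial and independent of $\mathbb K$. It says that for every $M$ and every independent set $F$ of $B_M$, the graph $B_M\setminus N_{B_M}[F]$ has a leaf or has no edges (see Section 2).

**Theorem A.** *Let $G$ be any graph and let $k\ge2$.*

1. *If $k$ is even, then $J(G)^{(k)}$ is componentwise linear if and only if it has linear quotients, if and only if $G$ satisfies (B).*
2. *If $k$ is odd, then $J(G)^{(k)}$ is componentwise linear if and only if $G$ satisfies (B) and is sequentially Cohen–Macaulay over $\mathbb K$.*
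3. *If $k$ is odd, then $J(G)^{(k)}$ has linear quotients if and only if $G$ satisfies (B) and is shellable.*

This extends the main theorem of [SF1] to a necessary and sufficient criterion for all graphs, and it answers [SS, Question 1.1]. Together with the classical case $k=1$, it immediately gives the following.

**Corollary.** *The set of $k\geq1$ for which $J(G)^{(k)}$ is componentwise linear is $\emptyset$, $\{1\}$, the set of even positive integers, or the set of all positive integers. In particular, all symbolic powers are componentwise linear if and only if $J(G)^{(3)}$ is. Both statements also hold for linear quotients.*

The next theorem determines exactly for which exponents the theorem of [SF1] holds for ordinary powers.

**Theorem B.** *If $G$ is Cohen–Macaulay and very well-covered, then $J(G)^2$ has linear quotients and a linear resolution. There is such a graph on $16$ vertices for which no $J(G)^k$ with $k\ge3$ has a linear resolution.*

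Crupi and Ficarra conjectured that, for these graphs, all homological shift ideals $\mathrm{HS}_i(J(G)^k)$ have linear quotients [CF, Conjecture 4.4]. Roy and Saha [RS] gave counterexamples with $i\ge2$. Theorem B settles the case $i=0$, which concerns the powers themselves.

Herzog, Hibi and Ohsugi conjectured that all ordinary powers of the cover ideal of a chordal graph are componentwise linear [HHO, Conjecture 2.5]. They proved this for Cohen–Macaulay chordal graphs; see [HV] for further cases.

**Theorem C.** *There is a chordal graph on $12$ vertices for which no $J(G)^k$ with $k\ge2$ is componentwise linear, over any field.*

Sufficiency in Theorem A is proved by induction on the exponent. Section 4 passes from $m$-th powers for bipartite graphs to $2m$-th powers for arbitrary graphs. Section 5 passes from $2m$ to $2m+1$.

## 2. Preliminaries

### Graphs

We write $N(A)$ for the set of vertices adjacent to a vertex of $A$, and $N[A]=A\cup N(A)$. A *leaf* is a vertex of degree one. A *link* of a graph $H$ is a graph $H\setminus N_H[F]$ with $F$ independent, possibly empty. A link of a link is a link.

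A graph is shellable (in the nonpure sense) or sequentially Cohen–Macaulay (SCM) if its independence complex is. We use the following known facts.

* **(F1)** $H$ is SCM if and only if $J(H)$ is componentwise linear. It is shellable if and only if $J(H)$ has linear quotients. Linear quotients imply componentwise linearity. See [HH, §8.2].
* **(F2)** Links of SCM graphs are SCM, and links of shellable graphs are shellable [VV].
* **(F3)** A bipartite graph is SCM if and only if it is shellable. A bipartite graph $H$ with an edge is SCM if and only if it has a leaf $u$, with neighbor $v$, such that $H\setminus N[u]$ and $H\setminus N[v]$ are SCM [VV].

By (F2), (F3) and induction we obtain the **leaf criterion**: a bipartite graph is SCM if and only if each of its links that has an edge has a leaf.

Isolated vertices affect none of the properties in Theorem A. **From now on $G$ has no isolated vertices.** The cover ideal of an edgeless auxiliary graph is the unit ideal, which trivially has linear quotients.

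### Monomial ideals

We identify $x^a$ with $a\in\mathbb N^V$ and compare vectors coordinatewise. We write $e_i$ for a unit vector and $\mathbf 1_A$ for the indicator vector of $A$. "Generator" always means minimal monomial generator. An order $\prec$ on the generators gives linear quotients exactly when:

> **(LQ)** for generators $b\prec a$, there are an index $i$ with $b_i>a_i$ and a generator $c\prec a$ with $c\le a+e_i$.

Let $I_{\le d}$ be the ideal generated by the generators of $I$ of degree at most $d$. Let $I_{\langle d\rangle}$ be generated by the degree $d$ part of $I$. By definition, $I$ is componentwise linear if $\operatorname{reg}I_{\langle d\rangle}\le d$ for all $d$. The module $I_{\le d}/I_{\langle d\rangle}$ has finite length and is concentrated in degrees below $d$. Hence
$$I\text{ is componentwise linear}\iff \operatorname{reg}I_{\le d}\le d\ \text{ for all }d. \tag{1}$$
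Neither componentwise linearity nor linear quotients is affected by multiplying $I$ by a monomial or by adjoining variables.

For $z\in\mathbb N^V$, the *restriction* $I[z]$ is the ideal generated by the generators $a\le z$ of $I$. The following lemma is standard.

**Lemma 1.** *If $I$ is componentwise linear, or has linear quotients, then $I[z]$ has the same property.*

*Proof.* The multigraded Betti numbers of $I[z]$ agree with those of $I$ in degrees $\le z$, as one sees from the Koszul complex. They vanish in all other degrees, by the Taylor resolution. Thus restriction does not increase regularity. Since $(I[z])_{\le d}=(I_{\le d})[z]$, the first claim follows from (1).

For the second claim, if $a,b\le z$ in (LQ), then $c\le a+e_i\le z$. ∎

**Lemma 2 (gluing).** *Partition the generators of $I$ into an ordered list of nonempty blocks $\Sigma_1,\dots,\Sigma_r$. Suppose there are sets $Z_s\subseteq V$ such that all vectors in $\Sigma_s$ agree on $Z_s$, and such that for every $a\in\Sigma_s$:*

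* **(G1)** *for every $i\in Z_s$, some generator $c$ in an earlier block satisfies $c\le a+e_i$;*
* **(G2)** *every generator $b$ in an earlier block satisfies $b_i>a_i$ for some $i\in Z_s$.*

*If every block generates a componentwise linear ideal, then $I$ is componentwise linear. The same holds for linear quotients.*

*Proof.* For linear quotients, concatenate the orders on the blocks. Conditions (G1) and (G2) give (LQ) for generators in different blocks.

For componentwise linearity, fix $d$ and $s$. Put
$$P=(\Sigma_1\cup\dots\cup\Sigma_{s-1})_{\le d},\qquad Q=(\Sigma_s)_{\le d},\qquad \mathfrak p=(x_i:i\in Z_s).$$
In (G1), minimality gives $c\ne a+e_i$, so $\deg c\le\deg a$. Hence $\mathfrak pQ\subseteq P$. By (G2), $P\cap Q\subseteq\mathfrak pQ$. Therefore $(P+Q)/P\cong Q/\mathfrak pQ$.

If $Q\neq0$, it is a monomial times an ideal generated in the variables outside $Z_s$. The variables of $\mathfrak p$ then form a regular sequence on $Q$, so $\operatorname{reg}(Q/\mathfrak pQ)=\operatorname{reg}Q\le d$. Induction on $s$ gives $\operatorname{reg}I_{\le d}\le d$, and (1) applies. ∎

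## 3. Minimal covers and necessity

The monomials of $J(G)^{(k)}$ are the *$k$-covers*: the vectors $a\in\mathbb N^V$ with $a_u+a_v\ge k$ for every edge $uv$. An edge is *tight* if equality holds. Since $G$ has no isolated vertices, a $k$-cover is minimal exactly when every vertex lies on a tight edge. For every $k$-cover $a$, the set
$$L(a)=\{v:a_v<k/2\}$$
is independent.

Call an independent set $C$ *closed* if $G\setminus N[C]$ has no isolated vertices. Maximal independent sets are closed.

**Lemma 3.** *Let $1\le m\le k/2$ and $h=k-m$. Suppose that $C$ is a maximal independent set, or that $C$ is closed and $k=2m$. Then the minimal $k$-covers $a$ with $a\ge h$ on $V\setminus C$ are exactly the vectors*
$$a=\bar a+h\mathbf 1_{V\setminus C},$$
*where $\bar a$ is a minimal $m$-cover of $B_C$, extended by zero. If $C$ is maximal, these are also exactly the minimal $k$-covers with $a\le m$ on $C$.*

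*Proof.* Let $a$ be minimal with $a\ge h$ outside $C$. A vertex $v\notin N(C)$ has a tight neighbor outside $C$, so $a_v\le m$. Thus $a\le m$ on $C$. Vertices outside $N[C]$ exist only when $h=m$, and they have value $h$.

It follows that $\bar a=a-h\mathbf 1_{V\setminus C}$ is supported on $N[C]$ and is an $m$-cover of $B_C$. Every vertex of $C$ lies on a tight edge of $B_C$. For $v\in N(C)$, the minimum of $a$ on $N(v)$ is attained in $C$, because $m\le h$. So $v$ also lies on a tight edge of $B_C$, and $\bar a$ is minimal.

Conversely, let $\bar a$ be a minimal $m$-cover of $B_C$. Then $a$ is a $k$-cover because $2h\ge k$, and every vertex of $N[C]$ lies on a tight edge. If there is a vertex outside $N[C]$, then $2h=k$. Such a vertex has a neighbor outside $N[C]$, and the edge joining them is tight. Thus $a$ is minimal.

Finally, if $C$ is maximal, then $V\setminus C=N(C)$. So $a\le m$ on $C$ implies $a\ge h$ outside $C$. ∎

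**Proof of necessity in Theorem A.** Suppose $J(G)^{(k)}$ is componentwise linear, with $k\ge2$. Let $M$ be a maximal independent set. Lemma 3 with $m=1$ shows that
$$J(G)^{(k)}[\mathbf 1_M+k\mathbf 1_{V\setminus M}]$$
is a monomial times $J(B_M)$. By Lemma 1 and (F1), $B_M$ is SCM. This proves (B). It is the obstruction of [SS], applied to every maximal independent set.

Now let $k=2m+1$. A $k$-cover with all entries at most $m+1$ has all entries at least $m$. Hence
$$J(G)^{(k)}[(m+1)\mathbf 1_V]=\Big(\prod_{v}x_v\Big)^mJ(G).$$
So $G$ is SCM, and $G$ is shellable if $J(G)^{(k)}$ has linear quotients. ∎

For sufficiency we need three facts about bipartite graphs.

**Lemma 4.**

1. *If $G$ satisfies (B) and $C$ is closed, then $B_C$ is SCM.*
2. *Every SCM bipartite graph satisfies (B).*
3. *Let $H$ be an SCM bipartite graph with sides $P\neq\emptyset$ and $Q$. If every vertex of $Q$ has degree at least $2$, then $|Q|<|P|$.*

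*Proof.* (1) Extend $C$ to a maximal independent set $M$, and put $F=V\setminus(M\cup N(C))$. This set is independent in $B_M$ and has no neighbor in $C$. Since $C$ is closed, each vertex of $M\setminus C$ has a neighbor outside $N[C]$, and that neighbor lies in $F$. Thus $B_C=B_M\setminus N_{B_M}[F]$, and (F2) applies.

(2) Let $H$ have sides $X,Y$, and let $M$ be a maximal independent set. Then $X\setminus M=N(M\cap Y)$ and $Y\setminus M=N(M\cap X)$. So $B_M$ is the disjoint union of the links $H\setminus N[M\cap X]$ and $H\setminus N[M\cap Y]$. The leaf criterion is preserved by links and by disjoint unions.

(3) Use induction on $|Q|$, the case $Q=\emptyset$ being clear. Otherwise $H$ has a leaf $p$, necessarily in $P$. Let $q$ be its neighbor. The link $H\setminus\{p,q\}$ is SCM, and the degrees of the vertices of $Q\setminus\{q\}$ are unchanged. Also $P\setminus\{p\}\neq\emptyset$, since $q$ has a second neighbor. Hence $|Q|-1<|P|-1$. ∎

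## 4. Even exponents

We first partition the independence complex into intervals. The partition resembles a shelling, but the tops of the intervals need not be facets, and $G$ need not be SCM.

For an independent set $A$, put $\sigma(A)=|N(A)|-|A|$. The next inequality is a variant of the submodularity arguments used for fractional vertex covers; compare [NT].

**Lemma 5.** *Let $C,E$ be independent. Put $D=C\cap E$, $D'=C\setminus N(E)$ and $U=C\cup(E\setminus N(C))$. These sets are independent, $D\subseteq D'\subseteq C\subseteq U$, and*
$$\sigma(D)+\sigma(D')+\sigma(U)\le2\sigma(C)+\sigma(E).$$

*Proof.* Independence and the inclusions are immediate. Let $\chi_A$ equal $-1$ on $A$, $+1$ on $N(A)$ and $0$ elsewhere, so that $\sigma(A)=\sum_v\chi_A(v)$. The following table gives upper bounds for $(\chi_D,\chi_{D'},\chi_U)$ at a vertex.

| | $\chi_E=-1$ | $\chi_E=0$ | $\chi_E=1$ |
|---|---|---|---|
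| $\chi_C=-1$ | $(-1,-1,-1)$ | $(0,-1,-1)$ | $(0,0,-1)$ |
| $\chi_C=0$ | $(0,0,-1)$ | $(0,0,0)$ | $(0,0,1)$ |
| $\chi_C=1$ | $(0,0,1)$ | $(0,1,1)$ | $(1,1,1)$ |

The last row uses $N(D)\subseteq N(E)$ and the fact that $E$ has no neighbor in $D'$. Each triple has sum $2\chi_C+\chi_E$. Summing over $V$ proves the inequality. ∎

Order the independent sets by increasing $\sigma$, then by increasing cardinality, breaking remaining ties arbitrarily. Denote this total order by $\lhd$.

Let $\widehat A$ be the first independent set containing $A$. Call $C$ a *leader* if $\widehat C=C$. Every $\widehat A$ is a leader. Leaders are closed, because adding an isolated vertex of $G\setminus N[C]$ to $C$ decreases $\sigma$.

A *private neighbor* of $i\in C$ is a vertex $j$ with $N(j)\cap C=\{i\}$. Let $R(C)$ be the set of vertices of $C$ that have a private neighbor.

**Lemma 6.** *Assume (B). Let $C$ be a leader and $A$ an independent set.*

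1. *If $\widehat A\lhd C$, then $R(C)\not\subseteq A$.*
2. *$\widehat A=C$ if and only if $R(C)\subseteq A\subseteq C$.*

*Proof.* We first show that
$$R(C)\subseteq D\subsetneq C\quad\Longrightarrow\quad\sigma(D)>\sigma(C). \tag{2}$$
The link of $D$ in $B_C$ is SCM by Lemma 4(1) and (F2). Its sides are $P=C\setminus D\ne\emptyset$ and $Q=N(C)\setminus N(D)$. For a vertex of $Q$, all its neighbors in $C$ lie in $P$. There are at least two of them, since a unique one would lie in $R(C)\subseteq D$. Lemma 4(3) gives $\sigma(C)-\sigma(D)=|Q|-|P|<0$, proving (2).

Next we show that no independent set $E\supseteq R(C)$ precedes $C$. If $E\supseteq C$, this holds because $C$ is a leader. Otherwise, use the notation of Lemma 5. By (2), $\sigma(D)>\sigma(C)$ and $\sigma(D')\ge\sigma(C)$. Since $C$ is a leader, $\sigma(U)\ge\sigma(C)$. Lemma 5 now gives $\sigma(E)>\sigma(C)$.

Taking $E=\widehat A$ proves part 1 and the "if" direction of part 2.

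Finally, suppose $\widehat A=C$, so that $A\subseteq C$. For $i\in R(C)$ we have $\sigma(C\setminus\{i\})\le\sigma(C)$, and hence $C\setminus\{i\}\lhd C$. Therefore $C\setminus\{i\}$ does not contain $A$, that is, $i\in A$. ∎

**Proposition 7.** *Assume (B), and let $m\ge1$. If $J(B_C)^{(m)}$ has linear quotients for every closed $C$, then $J(G)^{(2m)}$ has linear quotients.*

*Proof.* Group the minimal $2m$-covers $a$ into blocks according to
$$C=\widehat{L(a)}\qquad\text{and}\qquad t=(a_i)_{i\in R(C)}.$$
Order the blocks by $C$, using $\lhd$, and then by decreasing $\sum_i t_i$, breaking ties arbitrarily. We apply Lemma 2 with $Z=R(C)$.

Fix a block $(C,t)$. By Lemma 6(2), $t_i<m$ for all $i\in R(C)$. Choose a private neighbor $j(i)$ for each $i\in R(C)$. These are distinct leaves of $B_C$, so every minimal $m$-cover $\bar a$ of $B_C$ satisfies
$$\bar a_i+\bar a_{j(i)}=m. \tag{3}$$

*The block ideal.* By Lemmas 3 and 6(2), the block consists of the vectors $\bar a+m\mathbf 1_{V\setminus C}$, where $\bar a$ is a minimal $m$-cover of $B_C$ with $\bar a_i=t_i$ on $R(C)$. By (3), this last condition is equivalent to $\bar a\le z$, where $z_i=t_i$ and $z_{j(i)}=m-t_i$ for $i\in R(C)$, and all other entries of $z$ are $m$. So the block generates a monomial times $J(B_C)^{(m)}[z]$. This ideal has linear quotients by Lemma 1.

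*Condition (G1).* Let $a$ be in the block and $i\in R(C)$. Since $j(i)$ is a leaf of $B_C$ and $\bar a_{j(i)}\ge1$, the vector $\bar a+e_i-e_{j(i)}$ is an $m$-cover of $B_C$. Choose a minimal $m$-cover $\bar c$ below it.

By Lemma 3, $c=\bar c+m\mathbf 1_{V\setminus C}$ is a minimal $2m$-cover with $L(c)\subseteq C$, and $c\le a+e_i$. All edges $\{i',j(i')\}$ with $i'\in R(C)$ are tight for $\bar a+e_i-e_{j(i)}$. Hence $c$ agrees with $a+e_i$ on $R(C)$.

Either $\widehat{L(c)}\lhd C$, or $\widehat{L(c)}=C$ and $c$ has a larger sum on $R(C)$ than $a$. In both cases $c$ lies in an earlier block.

*Condition (G2).* Let $b$ lie in an earlier block. If $\widehat{L(b)}\lhd C$, Lemma 6(1) gives $i\in R(C)$ with $b_i\ge m>a_i$. Otherwise, the restriction of $b$ to $R(C)$ differs from $t$ and has at least as large a sum. Again $b_i>a_i$ for some $i\in R(C)$. ∎

## 5. Odd exponents

**Proposition 8.** *Let $m\geq1$, and suppose $J(G)^{(2m)}$ has linear quotients. If $G$ is SCM, then $J(G)^{(2m+1)}$ is componentwise linear. If $G$ is shellable, then $J(G)^{(2m+1)}$ has linear quotients.*

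*Proof.* For a minimal $(2m+1)$-cover $a$, the independent set $L(a)$ is maximal, since every vertex outside it has a tight neighbor in it. Apply Lemma 3 with $k=2m+1$ and with $k=2m$. It shows that the minimal $(2m+1)$-covers are exactly the vectors
$$[p,M]:=p+\mathbf 1_{V\setminus M},$$
where $p$ is a minimal $2m$-cover and $M\supseteq L(p)$ is a maximal independent set. The representation is unique, since $M=L([p,M])$.

Fix an order $\prec$ satisfying (LQ) on the minimal $2m$-covers. For such a cover $p$, put
$$Z(p)=\{i:\ q\le p+e_i\text{ for some }q\prec p\},$$
$$A=L(p),\qquad H=G\setminus N[A],\qquad W=Z(p)\setminus N[A].$$
By minimality, $N(A)=\{v:p_v>m\}$. Thus $H$ is induced on $\{v:p_v=m\}$, and all its edges are tight for $p$.

**Step 1: covers below $p+e_i$.** Let $q\ne p$ be a minimal $2m$-cover with $q\le p+e_i$. Since $p$ and $q$ are incomparable, $q_i=p_i+1$ and $U=\{u:q_u<p_u\}$ is nonempty.

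If $u\in U$ and $uy$ is tight for $p$, then $q_y>p_y$, so $y=i$. Thus $i$ is the only tight neighbor of $u$, and $q_u\geq 2m-q_i=p_u-1$. Hence $q=p+e_i-\mathbf 1_U$. There are two cases.

* If $i\in N[A]$, then $p_u=2m-p_i\ne m$ for $u\in U$. So $L(q)\subseteq A$.
* If $i\notin N[A]$, then $U$ consists of leaves of $H$ adjacent to $i$, and $L(q)=A\cup U$.

In particular, for each $w\in W$ we can choose a leaf $\ell_w$ of $H$ adjacent to $w$.

**Step 2: $\ell_w\notin W$.** Suppose $\ell=\ell_w\in W$. Then $\ell$ is adjacent to a leaf of $H$, which must be $w$. So $w\ell$ is a connected component of $H$.

By Step 1, the only minimal $2m$-cover other than $p$ below $p+e_w$ is $q=p+e_w-e_\ell$. The only one other than $p$ below $p+e_\ell$ is $q'=p-e_w+e_\ell$. Both precede $p$, and by symmetry we may assume $q\prec q'$.

The vector $q$ exceeds $q'$ only at $w$. So (LQ) gives a minimal cover that precedes $q'$ and lies below $q'+e_w=p+e_\ell$. The only candidates are $q'$ and $p$, and neither precedes $q'$. This is a contradiction.

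**Step 3: the blocks.** Group the vectors $[p,M]$ according to $p$ and $T=M\cap W$. Order the nonempty blocks by $p$, and then by increasing $|T|$, breaking ties arbitrarily. We apply Lemma 2 with $Z=Z(p)$. The vectors of a block agree on $Z(p)$, because $M\cap N[A]=A$ and $M\cap W=T$.

For a maximal independent set $M\supseteq A$, the set $M\setminus A$ is maximal independent in $H$. It therefore contains exactly one of $w,\ell_w$ for each $w\in W$. So the block $(p,T)$ consists of all $[p,M]$ for which $M$ contains
$$D=A\cup T\cup\{\ell_w:w\in W\setminus T\}.$$
The block is nonempty, so $D$ is independent, and the block generates a monomial times $J(G\setminus N[D])$. By (F1) and (F2), this ideal is componentwise linear if $G$ is SCM, and has linear quotients if $G$ is shellable.

**Step 4: condition (G1).** Let $a=[p,M]$ lie in the block $(p,T)$, and let $i\in Z(p)$.

If $i\notin T$, choose $q\prec p$ with $q\le p+e_i$. We claim $L(q)\subseteq M$. For $i\in N[A]$ this follows from Step 1. For $i\in W\setminus T$ we have $i\notin M$, so $M$ contains every leaf of $H$ adjacent to $i$, and Step 1 again gives the claim. Thus $[q,M]\le a+e_i$ is a generator in an earlier block.

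If $i\in T$, extend the independent set $(M\setminus\{i\})\cup\{\ell_i\}$ to a maximal independent set $M'$. It contains $A$, $T\setminus\{i\}$ and $\ell_i$. By Step 2, it also still contains every $\ell_w$ with $w\in W\setminus T$. Hence $M'\cap W=T\setminus\{i\}$. So $[p,M']\le a+e_i$ is a generator in an earlier block.

**Step 5: condition (G2).** Let $b=[q,M']$ lie in an earlier block.

If $q=p$, then $M'\cap W\neq T$ and $|M'\cap W|\le|T|$. So some $i\in T$ is not in $M'$, and $b_i>a_i$.

If $q\prec p$, then (LQ) gives $i\in Z(p)$ with $q_i>p_i$. For $i\in A$ we get $b_i\ge q_i>p_i=a_i$. For $i\notin A$ we have $q_i>m$, so $i\in N(L(q))$ and $i\notin M'$. Then $b_i=q_i+1>p_i+1\ge a_i$.

Lemma 2 completes the proof. ∎

**Proof of sufficiency in Theorem A.** We prove the following statement for all graphs simultaneously, by induction on $k\ge1$:

> If $G$ satisfies (B), and $G$ is shellable in case $k$ is odd, then $J(G)^{(k)}$ has linear quotients.

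For $k=1$ this is (F1).

Let $k=2m$. For closed $C$, the bipartite graph $B_C$ is SCM by Lemma 4(1). It is therefore shellable by (F3), and it satisfies (B) by Lemma 4(2). Since $m<k$, the ideal $J(B_C)^{(m)}$ has linear quotients by induction. Proposition 7 applies.

For $k=2m+1\ge3$, use the statement for $2m$ and Proposition 8. This completes the induction and proves parts 1 and 3. Part 2 follows from part 1 and Proposition 8. ∎

## 6. Applications of Theorem A

**Very well-covered graphs.** By [Fa] and [CRT], a graph without isolated vertices is Cohen–Macaulay and very well-covered if and only if it has a perfect matching $u\leftrightarrow u'$ such that:

* **(P)** for each matching edge $uu'$, every neighbor of $u$ is adjacent to (and so distinct from) every neighbor of $u'$;
* **(Q)** no $4$-cycle contains two matching edges.

Such a graph is shellable [CRT], and each maximal independent set $M$ contains exactly one vertex of each matching edge. The graph $B_M$ contains the matching and inherits (P) and (Q). So (B) holds, and all symbolic powers have linear quotients.

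For a minimal $k$-cover $a$, applying (P) to tight neighbors of $u$ and $u'$ gives $a_u+a_{u'}=k$. Thus $J(G)^{(k)}$ is generated in one degree and has a linear resolution. This recovers the main theorem of [SF1].

**Flag manifolds.** Suppose $R(M)=M$ for every maximal independent set $M$. If a link of $B_M$ contains $i\in M$, it also contains each private neighbor of $i$, as a leaf. So (B) holds.

This applies whenever the independence complex triangulates a closed manifold of positive dimension, because $M\setminus\{i\}$ then lies in a second facet. For a flag sphere, shellable or not, all symbolic powers are therefore componentwise linear. For a flag triangulation of $\mathbb{RP}^2$, the even symbolic powers have linear quotients and the odd ones do not. The odd ones are componentwise linear exactly when $\operatorname{char}\mathbb K\ne2$.

**Even cycles.** Suppose every even cycle of $G$ contains a vertex adjacent to a leaf. Every pendant edge of $G$ belongs to $B_M$. A link of $B_M$ that contains the neighbor of a leaf of $G$ also contains that leaf. Any other link is a forest. So (B) holds, and all even symbolic powers have linear quotients.

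**All four cases of the Corollary occur.** Chordal graphs are SCM, and the cycle $C_n$ is SCM only for $n=3,5$ [FV]. Hence $C_4$ gives $\emptyset$, $C_7$ gives the even integers, and a single edge gives all positive integers. The graph $K_4$ minus an edge gives $\{1\}$: it is chordal, but one of its graphs $B_M$ is a $4$-cycle.

## 7. Ordinary powers

### Proof of Theorem B: the square

Fix a matching satisfying (P) and (Q). The ideal $J(G)^2$ is generated in one degree. Its generators are the sums of the indicator vectors of two minimal vertex covers, and they satisfy $a_u+a_{u'}=2$.

We show that every restriction $J(G)^2[z]$ has linear quotients, by induction on the size of its generating set $\Sigma$. Taking $z=2\cdot\mathbf 1_V$ then proves the claim. We may assume $|\Sigma|\ge2$.

Call a vertex $u$ *active* if $a_u=0$ for some, but not all, $a\in\Sigma$. Some coordinate $a_u$ takes at least two of the values $0,1,2$ on $\Sigma$, and then $u$ or $u'$ is active. Choose an active vertex $u$ of minimum degree.

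Let $y\in N(u)\setminus\{u'\}$. By (P), $N(y')\subseteq N(u)$. By (Q), $u'\notin N(y')$. So $y'$ has smaller degree than $u$ and is not active. A vector of $\Sigma$ with $a_u=0$ has $a_y=2$ and $a_{y'}=0$. Consequently $a_{y'}=0$ and $a_y=2$ for *all* $a\in\Sigma$.

Now let $a=\mathbf 1_{C_1}+\mathbf 1_{C_2}\in\Sigma$ have $a_u>0$, where $C_1,C_2$ are minimal vertex covers and $u\in C_1$. All neighbors of $u$ other than $u'$ lie in $C_1$. Hence $(C_1\setminus\{u\})\cup\{u'\}$ is a vertex cover of the same size, and $a+e_{u'}-e_u$ is a generator. It belongs to $\Sigma$, because $u$ being active forces $z_{u'}\ge2$.

Partition $\Sigma$ into blocks by decreasing value of $a_{u'}$. Take $Z=\emptyset$ for the first block, where $a_{u'}=2$, and $Z=\{u'\}$ for the others. We have just verified (G1), and (G2) is clear.

Since $a_u+a_{u'}=2$, each block is obtained by imposing upper bounds at $u$ and $u'$. It therefore generates a restriction with fewer generators. Induction and Lemma 2 finish the proof. ∎

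For both counterexamples we find a restriction equal to a monomial times $(y_1y_2,\,y_3y_4)$, with four distinct variables. The ideal $(y_1y_2,y_3y_4)$ is generated in degree $2$ and has regularity $3$ over every field. So it is not componentwise linear, and Lemma 1 applies.

### Proof of Theorem B: higher powers

Construct $G$ as follows.

* Take triangles $p_1q_1r_1$ and $p_2q_2r_2$, and add the edges $p_1q_2$, $q_1p_2$, $r_1r_2$.
* Attach a leaf $u'$ to each of these six vertices $u$.
* Add two new edges $s_1t_1$ and $s_2t_2$. Join each $s_i$ to $p_1,p_2$ and each $t_i$ to $q_1,q_2$.

The graph has $16$ vertices. The six pendant edges and the two edges $s_it_i$ form a perfect matching. It satisfies (P), since every $p_i$ is adjacent to every $q_j$. It satisfies (Q), since pendant edges lie on no cycle and no edge joins $\{s_1,t_1\}$ to $\{s_2,t_2\}$. So $G$ is Cohen–Macaulay and very well-covered.

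Let $k\ge3$. The generators of $J(G)^k$ are the vectors $\sum_{j=1}^k\mathbf 1_{V\setminus M_j}$, with each $M_j$ maximal independent. Put $\gamma(u)=\{j:u\in M_j\}$. Consider the generators with
$$|\gamma(p_i)|=k-2,\qquad|\gamma(q_i)|=|\gamma(r_i)|=1\qquad(i=1,2).$$
Because $a_u+a_{u'}=k$, these conditions can be imposed by upper bounds. They therefore define a restriction of $J(G)^k$.

For each triangle, the three sets $\gamma(u)$ partition $\{1,\dots,k\}$. After renumbering,
$$\gamma(q_1)=\{1\},\qquad\gamma(r_1)=\{2\},\qquad\gamma(p_1)=\{3,\dots,k\}.$$
Since $q_2$ is adjacent to $p_1$, there are two possibilities.

* $\gamma(q_2)=\{1\}$. The edge $r_1r_2$ excludes $\gamma(r_2)=\{2\}$. After renumbering, $\gamma(r_2)=\{3\}$ and $\gamma(p_2)=\{2,\dots,k\}\setminus\{3\}$.
* $\gamma(q_2)=\{2\}$. The edge $q_1p_2$ forces $\gamma(r_2)=\{1\}$ and $\gamma(p_2)=\{3,\dots,k\}$.

In either case, every $M_j$ contains some $q_i$ or some $p_i$. If it contains some $q_i$, it contains $s_1,s_2$. If it contains some $p_i$, it contains $t_1,t_2$. Both possibilities occur: the sets just described are independent, and adding the available leaves makes them maximal.

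The exponents at each pair $(s_i,t_i)$ are $(k-1,1)$ in the first case and $(k-2,2)$ in the second. All other exponents are prescribed. So the restriction is a monomial times $(x_{s_1}x_{s_2},\,x_{t_1}x_{t_2})$. Thus $J(G)^k$ is not componentwise linear and has no linear resolution. ∎

### Proof of Theorem C

Start with the complete graph on $\{1,2,3,4\}$. For each $e\in\{12,23,34,41\}$, add a vertex $w_e$ adjacent to both ends of $e$, and a leaf $v_e$ adjacent to $w_e$. The resulting graph $G$ has $12$ vertices. Listing first the $v_e$, then the $w_e$, then $1,2,3,4$ gives a perfect elimination order. So $G$ is chordal.

Fix $k\ge2$, and put $z_i=k$ for $1\le i\le4$, $z_{w_e}=1$ and $z_{v_e}=k-1$. Consider $k$ vertex covers whose indicator vectors have sum at most $z$. Each cover meets $\{w_e,v_e\}$. Hence exactly one of them contains $w_e$, and exactly $k-1$ contain $v_e$.

Let $b_i$ be the number of these covers that omit $i$. For $e=ij\in\{12,23,34,41\}$, the $k-1$ covers omitting $w_e$ contain both $i$ and $j$. The remaining cover omits at most one of them. Therefore $b_i+b_j\le1$, which gives
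$$b\le(1,0,1,0)\qquad\text{or}\qquad b\le(0,1,0,1).$$

The vector $(1,0,1,0)$ is attained by the complements of the independent sets
$$\{1,w_{23},w_{34},v_{12},v_{41}\},\qquad\{3,w_{12},w_{41},v_{23},v_{34}\},$$
and $k-2$ copies of $\{w_{12},w_{23},w_{34},w_{41}\}$. By symmetry, $(0,1,0,1)$ is attained too. Hence
$$J(G)^k[z]=(x_1x_2x_3x_4)^{k-1}\Big(\prod_e x_{w_e}x_{v_e}^{k-1}\Big)\cdot(x_1x_3,\ x_2x_4).$$
By Lemma 1, $J(G)^k$ is not componentwise linear. ∎
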